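\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Quantized currents of cycles]{Quantized currents of cycles\\ in a closed manifold}
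\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cycles of any dimension carried by a periodically driven Langevin flow on a closed manifold. For generic driving, we prove that the average current converges exponentially fast to a rational homology class in the low temperature, adiabatic limit. This was previously proved for Markov chain models of the flow. The driving may pass through births, deaths and handle slides, and quantization persists on shorter time scales which are read off from the barcode of the potential. In contrast with the discrete models, a fractional current can be pumped by varying the metric alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A Brownian particle on a circle can be made to drift by deforming its potential periodically. If the deformation is slow and the temperature is low, the number of turns per period is close to an integer. Catanzaro, Chernyak and Klein have proposed that this is the first case of a topological law which holds in all dimensions. The particle is replaced by a $k$-cycle carried by a stochastic flow, and the number of turns by the $(k+1)$-dimensional homology class which the cycle sweeps out. They proved the law for a Markov chain on a CW complex, designed to imitate the flow at low temperature \cite{CCK}. The purpose of this paper is to prove it for the flow itself.

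Let $M$ be a closed, connected, oriented manifold of dimension $n$, and fix $0\le k<n$. A {\it parameter} is a pair $(f,g)$ consisting of a smooth function and a Riemannian metric on $M$. A {\it driving protocol} is a smooth loop of parameters
\[
\gamma_t=(f_t,g_t),\qquad t\in\R/\Z\,.
\]
We run the protocol at inverse temperature $\beta$ with period $\beta\tau$. When time is measured in periods, the Langevin flow is
\begin{equation}\label{eqn:flow}
dx=-\beta\tau\,\nabla f_t\,dt+\sqrt{2\tau}\,\sum_i V_i\circ dB_i\,,
\end{equation}
where the last term is the gradient Brownian noise of $g_t$ (see \S\ref{sec:process}).

The expectation $\rho(t)$ of a $k$-cycle carried by this flow is a closed $(n-k)$-form. It obeys the {\it dynamical equation}
\begin{equation}\label{eqn:dyn}
\dot\rho=-\tau H\rho\,,\qquad H=\partial\partial^*\,,
\end{equation}
in which $\partial=\pm d$, and $\partial^*$ is its adjoint for the weight $e^{\beta f_t}$. The expected $(k+1)$-chain swept out per unit time is the {\it current density} $J=-\tau\partial^*\rho$, so that $\dot\rho=\partial J$. (The sign is opposite to that of \cite{CCK}.) If $\rho$ is periodic, its {\it average current} is the class
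\[
Q=\int_0^1 J\,dt\ \in\ H_{k+1}(M;\R)\,.
\]
The problem is to determine $Q$ when $\beta$ and $\tau$ are large.

\subsection{Motivation and related work}
For a particle on a circle, the adiabatic current and its quantization go back to Parrondo \cite{Par} and Shi and Niu \cite{SN}. Chernyak, Klein and Sinitsyn proved integer quantization on graphs \cite{CKS}. The problem on manifolds was set up in \cite{CCK1}. Its sequel \cite{CCK2} passes to the Morse complex of a fixed Morse--Smale flow on physical grounds, and defers the justification. Rational quantization for the resulting discrete model is the main theorem of \cite{CCK}, and it is extended to families of higher dimension in \cite{CCK3}. Our description of the limit by trees and co-trees follows these papers.

We know of no earlier proof on a manifold for $k\ge1$. One obstacle is that a generic protocol has no fixed Morse complex: critical points are born and die, and handles slide. Another is that there is no positivity when $k\ge1$. The large deviation and potential theoretic methods developed for periodically forced particles \cite{Fre,HIP,Ber} therefore do not apply to $\rho$.

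For a fixed parameter, $H$ is conjugate to a part of the Witten Laplacian \cite{Wit,HS}. Le Peutrec, Nier and Viterbo \cite{LNV} showed that its exponentially small eigenvalues are governed by the barcode of $f$. We use their theorem, and our use of Agmon estimates between critical levels is in the spirit of their work. Eigenvalues do not determine the current, however. For this one has to follow the spectral subspaces in time, in a norm which does not depend on $\beta$.

\subsection{Statement of Results}
The operator $H$ is self-adjoint for the weight $e^{\beta f}$, and removing the weight could cost a factor which is exponential in $\beta$. The first result says that it does not. It is an analog for the de~Rham complex of the theorem of Stewart and Todd on scaled projections of matrices \cite{Ste,Tod}.

\begin{bigthm}[Scaled Projections]\label{bigthm:proj}
Suppose that each $f_t$ has finitely many critical points. Fix $\kappa>0$ and set $\mu=e^{-\kappa\beta}$. In the unweighted $L^2$ norm, the operators
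\[
\mu(\mu+H)^{-1},\qquad \partial^*(\mu+H)^{-1},\qquad \mu(\mu+H)^{-1}\partial\,,
\]
and each of their time derivatives, are bounded by $e^{o(\beta)}$ uniformly in $t$.
\end{bigthm}

The remaining results concern {\it good} protocols (Definition \ref{defn:good}). These are generic among all smooth loops. Let $\ell(t)$ be the length of the longest finite bar in the degree $k$ barcode of $f_t$, or $0$ if there is none. Write $\ell_{\min}$ and $\ell_{\max}$ for its extreme values. Our main theorem is the following.

\begin{bigthm}[Quantization]\label{bigthm:quant}
Let $\gamma$ be a good protocol and let $x\in H_k(M;\Q)$. There is a class
\[
Q_\infty\in H_{k+1}(M;\Q)
\]
with the following property. For every $\kappa>\ell_{\max}$ there are $c,\beta_0>0$ such that, whenever $\beta\ge\beta_0$ and $\tau\ge e^{\kappa\beta}$, equation \eqref{eqn:dyn} has a unique periodic solution in the class $x$. It attracts every solution in that class, and its average current satisfies
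\[
|Q-Q_\infty|\le e^{-c\beta}\,.
\]
In particular, $\lim_{\beta\to\infty}\lim_{\tau\to\infty}Q=Q_\infty$. If $k=0$ and $x$ is the class of a point, then $Q_\infty$ is integral.
\end{bigthm}

The class $Q_\infty$ is computed by a finite procedure. One covers the loop by intervals, on each of which the cycle is confined homologically to a fixed domain called a {\it trap}. One then adds up the rational chains which move the cycle through the successive traps; see \eqref{eqn:Qtop}.

If $\kappa<\ell_{\max}$, the cycle does not have time to stay in equilibrium. The same method still applies at all {\it admissible} scales $\kappa$ (Definition \ref{defn:adm}). These include almost every positive number.

\begin{bigthm}[Metastable Time Scales]\label{bigthm:meta}
Let $\gamma$ be good and let $\kappa$ be admissible. After a shift of the time origin, there are a domain $Y\subset M$ and an endomorphism $\Phi$ of $H_k(Y;\Q)$ which covers the identity of $H_k(M;\Q)$. Let $\mathcal N$ be the kernel of the surjection $H_k(Y;\Q)\to H_k(M;\Q)$. There are $c,\varepsilon,\beta_0>0$ such that the following hold when $\beta\ge\beta_0$ and $|\beta^{-1}\log\tau-\kappa|\le\varepsilon$.
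\begin{enumerate}
\item For any solution $\rho$ on $[-1,1]$, the cycles $\rho(0)$ and $\rho(1)$ are supported in $Y$, and their classes in $H_k(Y;\R)$ are related by $\Phi$, up to errors at most $e^{-c\beta}(\|\rho(-1)\|+\|\rho(0)\|)$.
\item Suppose that $1$ is not an eigenvalue of $\Phi|_{\mathcal N}$. Then each class $x\in H_k(M;\Q)$ contains a unique periodic solution, and
\[
|Q-Q_\kappa|\le e^{-c\beta}|x|
\]
for a class $Q_\kappa\in H_{k+1}(M;\Q)$ which is independent of $\beta$ and $\tau$.
\item If $\kappa>\ell_{\min}$, then $\Phi|_{\mathcal N}=0$. Thus {\rm (2)} applies, and the periodic solution attracts every solution in its class.
\end{enumerate}
\end{bigthm}

\begin{rem}
As in \cite{CCK}, these are statements about the first moment. For $k\ge1$ we make no claim about individual realizations of the flow.
\end{rem}

\subsection{An example}
In the discrete model, constant weights generate no current \cite[\S7]{CCK}. On a graph it is even enough that the vertex weights be constant, which is a case of the no-pumping theorem \cite{RHJ}. The weights correspond to critical values, so one might expect that a constant potential pumps nothing. For cycles of positive dimension this is false.

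\begin{bigthm}\label{bigthm:ex}
Let $m\ge1$, $M=(S^1\times S^2)\,\#\,L(m,1)$ and $k=1$. Let $x$ be the class of the circle factor. There is a good protocol $(f,g_t)$, with $f$ independent of $t$, for which
\[
Q_\infty=\pm\tfrac1m\,[S^2]\,.
\]
\end{bigthm}

Here $[S^2]$ generates $H_2(M;\Z)$, so every denominator occurs. The current is produced entirely by handle slides.

\begin{out}
Section \ref{sec:prelim} fixes conventions, and section \ref{sec:comb} constructs the traps. Section \ref{sec:process} derives the dynamical equation and describes the spectrum of $H$. In section \ref{sec:adiabatic} we prove Theorem \ref{bigthm:proj} and use it to show that solutions follow the slow spectral subspace. Section \ref{sec:temp} locates that subspace in a trap. Theorems \ref{bigthm:quant} and \ref{bigthm:meta} are proved in section \ref{sec:current}, and Theorem \ref{bigthm:ex} in section \ref{sec:example}.
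\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Homology has rational coefficients unless others are displayed, and $b_j=\dim H_j(M)$. A {\it domain} is a compact submanifold of $M$ of codimension zero, possibly empty. The letters $c,C$ denote positive constants, independent of $\beta$, $\tau$ and $t$, which may change from line to line. We always take $\beta$ large.

\subsection{Chains}
A {\it $j$-chain} is an $L^2$ form $u$ of degree $n-j$. It acts on $j$-forms by $\la u,\xi\ra=\int_M u\wedge\xi$, and $\partial=\pm d$ is defined by $\la\partial u,\eta\ra=\la u,d\eta\ra$. Let $\cC_j$ be the space of $j$-chains. Let $\cZ\subset\cC_k$ be the closed subspace of cycles, and let $\cZ(T)$ consist of the cycles supported in a domain $T$. The norm $\|\cdot\|$ is the $L^2$ norm of a fixed background metric, and $\|\cdot\|_K$ is its restriction to a set $K$.

\begin{lem}\label{lem:range}
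Let $K,L$ be domains with $L\subset\inte K$. Let $u$ be a chain supported in $K$ with $\partial u\in L^2$.
\begin{enumerate}
\item[(a)] There is a decomposition $u=z+r$, linear in $u$, such that $z,r$ are supported in $K$, $\partial z$ is supported in $L$, and
$\|r\|+\|\partial r\|\le C\|\partial u\|_{K\setminus L}$.
\item[(b)] If $\partial u$ is supported in $L$ and $[u]=0$ in $H_*(K,L;\R)$, then $u=\partial e+l$, where $e$ is supported in $K$, $l$ is supported in $L$, and $\|e\|+\|l\|\le C\|u\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Restrict such chains to $K\setminus\inte L$. The result is the $L^2$ de~Rham complex of that manifold, with relative boundary conditions on $\partial K$ and absolute ones on $\partial L$. Every element of this complex arises, since forms extend across $\partial L$ by reflection. By Hodge theory with boundary \cite{Sch}, the complex has closed range and computes $H_*(K,L;\R)$. Now apply the open mapping theorem. In (a), take for $r$ the preimage of $\partial u|_{K\setminus L}$ of least graph norm. In (b), take for $e$ such a preimage of $u|_{K\setminus L}$.
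\end{proof}

\subsection{Weights and duality}
A parameter and a value of $\beta$ define the {\it modified inner product}
\[
(u,v)=\int_M g(u,v)\,e^{\beta f}\,d\mathrm{vol}_g\,.
\]
Along a protocol, the modified and background norms differ by a factor of at most $e^{C\beta}$. The adjoint of $\partial$ is $\partial^*=\pm e^{-\beta f}d^*e^{\beta f}$. We regard $H=\partial\partial^*$ as a non-negative self-adjoint operator on $\cZ$.

The transpose of $\partial^*$ under $\la\,,\ra$ is $d^\dagger=d^*+\beta\iota_{\nabla f}$, which is the adjoint of $d$ for the weight $e^{-\beta f}$. A closed $(k+1)$-form is a cycle of dimension $n-k-1$. Hence $dd^\dagger$, acting on closed $(k+1)$-forms, is the operator $H$ of the {\it dual problem}, in which $(f,k)$ is replaced by $(-f,\,n-k-1)$.

\subsection{Bars}
The {\it $j$-bars} of $f$ are the intervals in the decomposition of the persistence module $s\mapsto H_j(\{f\le s\})$. We use three standard facts \cite{Bar,CEH}.
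\begin{itemize}
\item If all critical points are nondegenerate or of birth-death type, then the number of nondegenerate ones of index $j$ is $b_j$ plus the number of finite bars of degrees $j$ and $j-1$.
\item The lengths of the finite $j$-bars, listed in decreasing order and completed by zeros, depend continuously on $f$ in the $C^0$ topology.
\item The finite $k$-bars of $f$ have the same lengths as the finite $(n-k-1)$-bars of $-f$.
\end{itemize}
From now on, a {\it bar} is a finite $k$-bar. Let $N_\kappa$ be the number of bars of length greater than $\kappa$.

\subsection{Good parameters}
A birth-death point, at which points of indices $j$ and $j+1$ merge, is given the index $j+\frac12$. A {\it flow line} is a non-constant orbit of $-\nabla f$.

\begin{defn}\label{defn:good}
A parameter is {\it good} if
\begin{enumerate}
\item[(G1)] each critical point is nondegenerate or of birth-death type;
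\item[(G2)] no flow line leads from a critical point to one of larger index;
\item[(G3)] for $j=k$ or for $j=k+1$, the critical points of index $j$ have distinct values, and no flow line joins two of them.
\end{enumerate}
It is {\it regular} if moreover $f$ is Morse, (G3) holds for both values of $j$, and the bars have distinct lengths. A protocol is {\it good} if every $\gamma_t$ is good and all but finitely many are regular.
\end{defn}

Good protocols are generic, by the transversality theory of one-parameter families \cite{Cerf,HW}. Indeed, a generic family has finitely many births, deaths, handle slides, and coincidences of critical values or of their differences. These occur at distinct times, and a failure of (G2) has codimension at least two.

\begin{defn}\label{defn:adm}
Let $\gamma$ be good and $\kappa>0$. A time $t$ is a {\it $\kappa$-threshold} if $f_t$ has a bar of length $\kappa$. The scale $\kappa$ is {\it admissible} if, at every $\kappa$-threshold, $\gamma_t$ is regular and the length of that bar has non-zero derivative.
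\end{defn}

Bar lengths are smooth on intervals of regular times, so almost every $\kappa$ is admissible by Sard's theorem. Every $\kappa>\ell_{\max}$ is admissible. An admissible scale has finitely many thresholds.

\section{Combinatorial structures}\label{sec:comb}

Fix a good parameter and a number $\kappa>0$ which is not the length of a bar.

\subsection{Blocks}
A {\it block} is a domain along whose boundary $-\nabla f$ points strictly inward. Suppose that a set $D$ of critical points contains the end of every flow line which starts in $D$. Then the union $X(D)$ of the unstable sets of its points is compact. The blocks whose set of critical points is $D$ form a neighborhood basis of $X(D)$. The Morse relations hold for a nested pair of blocks, and birth-death points do not contribute to them. For these facts see \cite{Con}.

\subsection{Trees and co-trees}

\begin{defn}
A critical point $p$ with $f(p)=s$ is a {\it $\kappa$-well} if it has index $k$ and a small descending disk at $p$ is non-zero in
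\[
H_k(\{f<s+\kappa\},\{f<s\})\,.
\]
A {\it $\kappa$-barrier} is a $\kappa$-well of the dual problem. It has index $k+1$.
\end{defn}

If $p$ is any critical point which is not a well, then for a small ball $K$ about $p$ the map
\begin{equation}\label{eqn:nonwell}
H_k(K,K\cap\{f<s\})\to H_k(\{f<s+\kappa\},\{f<s\})
\end{equation}
is zero. In fact its source is generated by the descending disk if $p$ has index $k$, and it vanishes otherwise. If the points of index $k$ have distinct values, then those which are not wells correspond to the lower ends of the bars shorter than $\kappa$.

\begin{defn}
A {\it $\kappa$-co-tree} is a block whose critical points are exactly the wells and the points of index less than $k$. A {\it $\kappa$-tree} is the closure of the complement of a co-tree of the dual problem. A {\it $\kappa$-trap} is a block $T$ such that
\begin{enumerate}
\item[(T1)] $T$ contains all wells and all critical points of index less than $k$, but no barrier and no critical point of index greater than $k+1$;
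\item[(T2)] $H_j(T)=0$ for $j>k$, $H_j(M,T)=0$ for $j\le k$, and
\[
\dim H_k(T)=b_k+N_\kappa\,.
\]
\end{enumerate}
\end{defn}

For a trap there is an exact sequence
\[
0\to H_{k+1}(M)\to H_{k+1}(M,T)\to H_k(T)\to H_k(M)\to0\,.
\]
Together with Lefschetz duality, it shows that the closure of $M\setminus T$ is a trap for the dual problem.

\begin{lem}\label{lem:traps}
If {\rm (G3)} holds for $j=k$, then co-trees exist and are traps. If it holds for $j=k+1$, then trees exist and are traps. At a regular parameter, any finitely many traps contain a common co-tree in their interiors.
\end{lem}

\begin{proof}
Assume (G3) for $j=k$. Let $D$ consist of the wells and the points of index less than $k$. By (G2) and (G3), a flow line which starts in $D$ ends in $D$. So there is a co-tree $Y$, and it may be chosen inside any neighborhood of $X(D)$. This proves the last assertion. Condition (T1) is clear. The Morse relations give $H_j(Y)=0$ for $j>k$ and $H_j(M,Y)=0$ for $j<k$.

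Let $s$ be a critical value. The group $H_k(Y\cup\{f\le s\},Y\cup\{f<s\})$ is spanned by descending disks at points outside $Y$. These points are not wells, so the disks vanish in $H_k(M,Y\cup\{f<s\})$. Hence a class of $H_k(M,Y)$ which is represented in $Y\cup\{f\le s\}$ is also represented in $Y\cup\{f<s\}$. Descending through the critical values gives $H_k(M,Y)=0$.

It follows that $Y$ and $M$ have the same Betti numbers in degrees below $k$. Let $\nu_j$ be the number of critical points of index $j$, and let $\nu$ be the number of bars shorter than $\kappa$. Computing the Euler characteristic of $Y$ gives
\[
\dim H_k(Y)=b_k+\sum_{j\le k}(-1)^{k-j}(\nu_j-b_j)-\nu\,.
\]
The alternating sum is the total number of bars, so (T2) holds. The assertion about trees is dual.
\end{proof}

\begin{lem}\label{lem:open}
Along a protocol, a $\kappa$-trap for $\gamma_{t_*}$ is a $\kappa$-trap for $\gamma_t$ for all $t$ near $t_*$.
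\end{lem}

\begin{proof}
Being a block is an open condition, and $N_\kappa$ is locally constant. By duality, it suffices to check that a critical point of $f_t$ outside the trap has index at least $k$ and is not a well. Such a point is close to a critical point $p$ of $f_{t_*}$ outside the trap. There is nothing to prove if $p$ has index at least $k+1$.

If $p$ has index $k$, then its descending disk bounds a chain in $\{f<s+\kappa\}$ modulo a chain in $\{f<s\}$. These chains are compact, so the same is true for $t$ near $t_*$.

If $p$ has index $k+\frac12$, then near $p$ the function $f_t$ has the normal form
\[
s(t)+x_1^3-a(t)x_1-|x_-|^2+|x_+|^2,\qquad x_-\in\R^k\,.
\]
For $a>0$ the point of index $k$ lies at $x_1=\sqrt{a/3}$. Modulo lower levels, its descending disk bounds the set $\{x_+=0,\ x_1\le\sqrt{a/3}\}$. On this set $f_t$ exceeds the critical value by $O(a^{3/2})<\kappa$. So the point is not a well.
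\end{proof}

\section{The process}\label{sec:process}

\subsection{Expectation}
Embed $(M\times S^1,g_t+dt^2)$ isometrically in a Euclidean space. Let $V_i$ be the $g_t$-gradient of the $i$-th coordinate function on the slice at time $t$. Let the $B_i$ be independent Brownian motions. Then \eqref{eqn:flow} defines a stochastic flow of diffeomorphisms $\varphi_t$. The following is the mean value formula of \cite{CCK1}, for this choice of noise.

\begin{prop}
Let $z$ be a smooth singular $k$-cycle. Let $\Sigma_t$ be the chain which it sweeps out, oriented so that $\partial\Sigma_t=\varphi_tz-z$. Then $\rho(t)=\mathbb E[\varphi_tz]$ solves \eqref{eqn:dyn}, and $\mathbb E[\Sigma_t]=\int_0^tJ\,ds$.
\end{prop}

\begin{proof}
For a $(k+1)$-form $\alpha$ we have
\[
\int_{\Sigma_t}\alpha=\int_0^t\!\!\int_z\varphi_s^*\Big(-\beta\tau\,\iota_{\nabla f}\alpha\,ds+\sqrt{2\tau}\sum_i\iota_{V_i}\alpha\circ dB_i\Big)\,.
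\]
The It\^o correction is $\tau\sum_i\mathcal L_{V_i}\iota_{V_i}\alpha=-\tau d^*\alpha$. This identity holds because $\sum_iV_i\otimes V_i=g^{-1}$ and $\sum_iV_i\otimes\nabla V_i=0$ (see \cite{ELL}). Hence
\[
\mathbb E\int_{\Sigma_t}\alpha=-\tau\int_0^t\la\rho,d^\dagger\alpha\ra\,ds=\int_0^t\la J,\alpha\ra\,ds\,.
\]
Taking $\alpha$ exact gives \eqref{eqn:dyn}.
\end{proof}

On cycles, $H$ agrees with the elliptic operator $\partial\partial^*+\partial^*\partial$. So solutions of \eqref{eqn:dyn} are smooth after the initial time, and the evolution operators are compact. They preserve homology classes. Since $H\ge0$, we have $\frac{d}{dt}(\rho,\rho)\le C\beta\,(\rho,\rho)$. Therefore, for all $\tau$,
\begin{equation}\label{eqn:crude}
\|\rho(t)\|\le e^{C\beta}\|\rho(-1)\|\,,\qquad -1\le t\le2\,.
\end{equation}

\subsection{The spectrum}
The kernel of $H$ has dimension $b_k$. Let $\lambda_1\le\lambda_2\le\cdots$ be its positive eigenvalues. Let $\ell_1\ge\ell_2\ge\cdots$ be the lengths of the bars, completed by zeros.

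\begin{thm}[{\cite[thm.~1.7]{LNV}}]\label{thm:arrhenius}
If $f$ has finitely many critical values, then $-\beta^{-1}\log\lambda_j\to\ell_j$ as $\beta\to\infty$, for each $j$.
\end{thm}

The cited theorem is applied to $-f$ with $h=2/\beta$. It lists the small eigenvalues of the full Witten Laplacian in every degree, and the exact and co-exact parts are separated by induction on the degree.

The convergence is uniform along a good protocol. To see this, use Dodziuk's formula \cite{Dod}:
\[
\lambda_j^{-1}=\max_V\ \min_{0\ne z\in V}\ \min_{\partial u=z}\ \frac{(u,u)}{(z,z)}\,,
\]
where $V$ ranges over $j$-dimensional spaces of boundaries. It shows that
\[
|\log\lambda_j(t)-\log\lambda_j(t')|\le2\beta\|f_t-f_{t'}\|_\infty+C\,.
\]
Uniformity follows from this bound, the continuity of $\ell_j$ and the compactness of the circle.

\section{The adiabatic theorem}\label{sec:adiabatic}

\subsection{Exponents}\label{sec:exp}
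We shall argue with sequences $\beta_i\to\infty$ and $t_i\to t_*$, and we suppress the index $i$. In such arguments $(f,g)$ denotes the limit $\gamma_{t_*}$, and we assume that $f$ has finitely many critical points. Replacing $e^{\beta f_{t_i}}$ by $e^{\beta f}$ costs a factor $e^{o(\beta)}$.

Set $\rate(a)=\limsup\beta^{-1}\log|a|$. The {\it exponent} of a sequence of chains $u$ with $\|u\|\le e^{C\beta}$ is the function
\[
m_u(x)=\inf_{U\ni x}\ \rate\|u\|_U^2\,,
\]
where $U$ ranges over neighborhoods of $x$. It is upper semicontinuous. For $K$ compact and $\phi$ continuous,
\[
\sup_{\inte K}(m_u+\phi)\ \le\ \rate\int_K|u|^2e^{\beta\phi}\ \le\ \max_K(m_u+\phi)\,.
\]

An {\it Agmon weight} is a uniform limit of smooth functions $\phi$ such that
\begin{equation}\label{eqn:agmon}
g(\nabla\phi,\,2\nabla f-\nabla\phi)>0\quad\text{away from the critical points of } f\,.
\end{equation}
For example, $\chi\circ f$ is an Agmon weight whenever $\chi$ is non-decreasing and $2$-Lipschitz. Put $\cD=\partial+\partial^*$.

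\begin{lem}[Maximum principle]\label{lem:max}
Suppose that $\cD u=v+\partial v'$. Let $K$ be a domain, and let $E$ be the union of $\partial K$ and the critical points in $K$. For every Agmon weight $\phi$,
\[
\max_K(m_u+\phi)\le\max\Big\{\max_E(m_u+\phi),\ \max_K(m_v+\phi),\ \max_K(m_{v'}+\phi)\Big\}\,.
\]
\end{lem}

\begin{proof}
We may assume that $\phi$ is smooth and satisfies \eqref{eqn:agmon}. Put $h=1/\beta$ and $\cD_\phi=he^{\beta\phi/2}\cD e^{-\beta\phi/2}$. Up to signs depending on the degree, the semiclassical symbol of $\cD_\phi$ at a covector $\zeta$ is
\[
(i\zeta-\tfrac12d\phi)\wedge\ +\ \iota_{-i\zeta-\nabla f+\nabla\phi/2}\,.
\]
Its square is a scalar, with real part
\[
|\zeta|^2+\tfrac14\,g(\nabla\phi,\,2\nabla f-\nabla\phi)\,.
\]
So $\cD_\phi$ is elliptic outside any neighborhood of the critical points, uniformly along the sequence.

Let a tilde denote multiplication by $e^{\beta\phi/2}$. Locally, the $H_h^{-1}$ norm of $\cD_\phi\tilde u$ is bounded by the $L^2$ norms of $\tilde v$ and $\tilde v'$. Let $U$ be a neighborhood of $E$ in $K$. The semiclassical elliptic estimate \cite[thm.~E.33]{DZ}, applied to $\cD_\phi^2$, gives
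\[
\|\tilde u\|_{K\setminus U}\le C\|\tilde v\|_K+C\|\tilde v'\|_K+Ch\|\tilde u\|_K\,.
\]
Absorb the part of the last term which comes from $K\setminus U$. Then take rates and let $U$ shrink to $E$.
\end{proof}

\subsection{Scaled projections}
Fix $\kappa>0$ and $\mu=e^{-\kappa\beta}$. Give $\cC_{k+1}\oplus\cC_k$ the inner product $\mu(\,,)+(\,,)$. Its weights on the two summands are $e^{\beta f_1}$ and $e^{\beta f_0}$, where for this subsection we write
\[
f_1=f-\kappa\,,\qquad f_0=f\,.
\]
Let $P$ be the orthogonal projection whose kernel is the graph of $\partial$. Thus
\[
P(a,b)=(y_1,y_0)=(a,b)-(u,\partial u)
\]
for some chain $u$, and
\begin{equation}\label{eqn:orth}
\mu(y_1,e)+(y_0,\partial e)=0\quad\text{whenever } e,\partial e\in L^2\,.
\end{equation}
Equivalently, $\partial^*y_0=-\mu y_1$. It follows that
\begin{equation}\label{eqn:system}
\cD y_0=-\mu y_1+\partial b\,,\qquad \cD y_1=y_0-b+\partial a\,.
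\end{equation}
Set $R=\mu(\mu+H)^{-1}$ and $S_\mu=\partial^*(\mu+H)^{-1}$. If $b$ is a cycle, then
\[
P(0,b)=(-S_\mu b,\,Rb)\,,\qquad P(a,0)=(S_\mu\partial a,\,-R\partial a)\,.
\]

\begin{proof}[Proof of Theorem \ref{bigthm:proj}]
Let $W$ be the bundle endomorphism which expresses the inner product in terms of the background one. Differentiating \eqref{eqn:orth} gives
\[
\dot P=-(1-P)W^{-1}\dot WP\,.
\]
The endomorphism $W^{-1}\dot W$ and its time derivatives are $O(\beta)$. So it suffices to prove that $\|P\|\le e^{o(\beta)}$ uniformly in $t$.

Suppose that this fails. Then there is a sequence as in \S\ref{sec:exp}, and there are data of norm $\|(a,b)\|\le1$, for which the exponents $m_0,m_1$ of $y_0,y_1$ have an overall maximum $\mathsf m>0$. It is finite, because $P$ is orthogonal in the modified norm. Let $s_*$ be the largest value of $f_j(x)$ among the pairs $(j,x)$ with $m_j(x)=\mathsf m$.

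\smallskip
\noindent{\it Step 1: decay above $s_*$.}
There are finitely many critical points. So we can choose $0<\eta\le\min(\mathsf m,2\kappa)$ such that $m_j(p)\le\mathsf m-\eta$ at each critical point $p$ with $f_j(p)>s_*$. Let
\[
\chi(s)=\min\{2(s-s_*)^+,\eta\}\,.
\]
Apply Lemma \ref{lem:max} on $M$ to the first equation of \eqref{eqn:system}, with weight $\chi(f_0)$. The critical points contribute at most $\mathsf m$. The sources contribute at most $\mathsf m-2\kappa+\eta$ and $\eta$. So $m_0+\chi(f_0)\le\mathsf m$. Now apply the lemma to the second equation, with weight $\chi(f_1)\le\chi(f_0)$. We obtain
\begin{equation}\label{eqn:decay}
m_j\le\mathsf m-\chi(f_j)\,,\qquad j=0,1\,.
\end{equation}

\smallskip
\noindent{\it Step 2: orthogonality.}
Take $0<\delta<\eta/2$ and put $s=s_*+\delta$. Choose $s'\in(s,s+\delta)$ such that $s'$ and $s'+\kappa$ are regular values of $f$. By \eqref{eqn:decay}, and since $\mathsf m-2\delta>0$, the quantity
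\[
\|u\|^2_{\{f_1\ge s\}}+\|\partial u\|^2_{\{f_0\ge s\}}
\]
has rate at most $\mathsf m-2\delta$.

Let $\theta$ be a cutoff function supported in $K=\{f_1\le s'\}$ and equal to $1$ on $\{f_1\le s\}$. Apply Lemma \ref{lem:range}(a) to $\theta u$, with $L=\{f_0\le s'\}$. It gives $u=e+u'$, where $e$ is supported in $K$, $\partial e$ is supported in $L$, and $\|u'\|^2+\|\partial u'\|^2$ has rate at most $\mathsf m-2\delta$. Hence
\[
y=y'-(e,\partial e)\,,\qquad y'=(a-u',\,b-\partial u')\,,\qquad \rate\|y'\|^2\le\mathsf m-2\delta\,.
\]
The pair $(e,\partial e)$ is orthogonal to $y=(y_1,y_0)$, and it is supported in $K\sqcup L$. So the modified norm of $y$ over $K\sqcup L$ is at most that of $y'$. The square of the former has rate at least $\mathsf m+s_*$. The square of the latter has rate at most
\[
\mathsf m-2\delta+s'<\mathsf m+s_*\,.
\]
This is a contradiction.
\end{proof}

\subsection{Slow and fast cycles}\label{sec:slow}
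From now on $\gamma$ is good. Let $I$ be a compact interval which contains no $\kappa$-threshold. Let $\Pi$ be the spectral projection of $H$ for the eigenvalues below $e^{-\kappa\beta}$. By Theorem \ref{thm:arrhenius} it has rank $b_k+N_\kappa$. Define
\[
G=H^{-1}(1-\Pi)\,,\qquad S=\partial^*G\,.
\]
Since $\partial S=1-\Pi$, the operator $S$ supplies a chain which bounds the fast part of a cycle. It takes the place of the Kirchhoff operator of \cite{CCK}.

For a family of operators $A$, write $A\lesssim e^{s\beta}$ if $A$ and each of its time derivatives have background norm at most $e^{s\beta+o(\beta)}$, uniformly on $I$. For operators from $\cZ$ to itself, we require the same bounds in the modified norm as well. Such estimates can be multiplied and differentiated. Theorem \ref{bigthm:proj} gives $R,S_\mu,R\partial\lesssim1$. (For $R$ in the modified norm, use the formula for $\dot P$.)

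\begin{lem}\label{lem:calculus}
There is $\vartheta>0$ such that, on a neighborhood of $I$,
\[
\Pi,\ R^{-1}\Pi,\ S,\ \Pi\partial\lesssim1\,,\qquad
G\lesssim e^{(\kappa-\vartheta)\beta}\,,\qquad
H\Pi,\ \partial^*\Pi\lesssim e^{-(\kappa+\vartheta)\beta}\,.
\]
\end{lem}

\begin{proof}
Choose $\vartheta<\kappa/2$ so that no bar length on a neighborhood of $I$ is within $2\vartheta$ of $\kappa$. Form $\mu$ and $R$ at any one of the scales $\kappa$, $\kappa-\vartheta$, $\kappa+\vartheta$. The spectrum of $R$ lies within $e^{-c\beta}$ of $\{0,1\}$, so $X=R(1-R)$ has modified norm at most $e^{-c\beta}$. Therefore a fixed large power of $X$ is exponentially small in the background norm too.

Let $\zeta$ lie on a circle of radius $\frac13$ about $0$ or $1$. Then
\[
(\zeta-R)^{-1}=(\zeta-1+R)\,\big(\zeta(\zeta-1)+X\big)^{-1}.
\]
The Neumann series of the last factor is a polynomial in $X$ times a convergent series in that fixed power. So $(\zeta-R)^{-1}\lesssim1$, uniformly in $\zeta$. By Cauchy's formula, $F(R)\lesssim1$ for every $F$ which is holomorphic near the two closed disks.

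This covers $\Pi$, $R^{-1}\Pi$ and $(1-R)^{-1}(1-\Pi)$. The other estimates follow from the identities
\begin{gather*}
S=S_\mu(1-R)^{-1}(1-\Pi)\,,\qquad \Pi\partial=(R^{-1}\Pi)R\partial\,,\\
G=\mu^{-1}R(1-R)^{-1}(1-\Pi)\,,\qquad
H\Pi=\mu(R^{-1}-1)\Pi\,,\qquad \partial^*\Pi=\mu S_\mu R^{-1}\Pi\,.
\end{gather*}
Use the scale $\kappa-\vartheta$ for $G$, and the scale $\kappa+\vartheta$ for the last two operators.
\end{proof}

The next proof uses higher order corrections to the slow subspace, a standard device in adiabatic theory \cite{Nen}. They make the error so small that it survives the passage between the two norms.

\begin{thm}[Adiabatic Theorem]\label{thm:adiabatic}
Let $I\subset[-\frac12,\frac32]$ and $\tau\ge e^{(\kappa-\vartheta/2)\beta}$. Assume either that $\tau\le e^{C\beta}$ or that $N_\kappa=0$ on $I$. Then every solution of \eqref{eqn:dyn} which starts at time $-1$ satisfies
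\[
\|\rho(t)-\Pi\rho(t)\|\le e^{-c\beta}\big(\|\rho(t)\|+\|\rho(-1)\|\big)\,,\qquad t\in I\,.
\]
\end{thm}

\begin{proof}
Work on a slightly larger interval. Define $A_0=0$ and
\[
A_{j+1}=\tau^{-1}G\,B(A_j)\,,\qquad B(A)=\tau AH\Pi-(\dot\Pi+\dot A)(\Pi+A)\,.
\]
Then $A_j=(1-\Pi)A_j\Pi$. We have $\tau^{-1}G\lesssim e^{-\vartheta\beta/2}$. In the term $GA_jH\Pi$ the factor $\tau$ has cancelled, and $G$ and $H\Pi$ together contribute $e^{-2\vartheta\beta}$. By induction,
\[
A_j\lesssim e^{-\vartheta\beta/2}\,,\qquad A_j-A_{j-1}\lesssim e^{-j\vartheta\beta/2}\,.
\]
In either of the two cases $\tau H\Pi\lesssim e^{C\beta}$, since $H\Pi=0$ when $N_\kappa=0$. So
\[
E_j:=B(A_j)-B(A_{j-1})\lesssim e^{(C-j\vartheta/2)\beta}\,,
\]
where $C$ does not depend on $j$.

Put $A=A_j$ and $y=(1-\Pi-A)\rho$. Then $y\in\ran(1-\Pi)$. Substituting $\rho=y+(\Pi+A)\rho$ into the derivative of $y$ gives
\[
\dot y=-\tau Hy-(\dot\Pi+\dot A)y+\big(B(A)-\tau HA\big)\rho\,.
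\]
Here $\tau HA=(1-\Pi)B(A_{j-1})$. Also $\tau H\ge e^{\vartheta\beta/2}$ on $\ran(1-\Pi)$. Take the modified inner product with $y$. With $|y|^2=(y,y)$, we find
\[
\tfrac{d}{dt}|y|^2\le-e^{\vartheta\beta/2}|y|^2+2\,|E_j\rho|\,|y|\,.
\]
By the time $I$ is reached, the initial value of $y$ has decayed faster than any exponential in $\beta$. By \eqref{eqn:crude}, the forcing term is smaller than any prescribed exponential times $\|\rho(-1)\|$, once $j$ is large. So for a fixed large $j$ we have $\|y\|\le e^{-\beta}\|\rho(-1)\|$ on $I$. Finally, $\rho-\Pi\rho=y+A\rho$.
\end{proof}

\section{The low temperature limit}\label{sec:temp}

We now show that slow cycles are concentrated in any trap. Write $1_U$ for multiplication by the indicator function of $U$.

\begin{prop}\label{prop:local}
Let $T$ be a block which contains all $\kappa$-wells, for every $t\in I$. Then $\|1_{M\setminus T}R\|\le e^{-c\beta}$ on $I$.
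\end{prop}

\begin{proof}
Take a sequence as in \S\ref{sec:exp} with $t_*\in I$, and cycles $b$ with $\|b\|\le1$. Let $(y_1,y_0)=P(0,b)$, so that $y_0=Rb$. By Theorem \ref{bigthm:proj}, both components have exponent at most $0$. Moreover $\partial y_0=0$, and $\cD y_0=-\mu y_1$ has exponent at most $-2\kappa$. Let $m$ be the exponent of $y_0$, and let $\Sigma$ be the compact set $\{m=0\}$.

We shall show that $\Sigma\subset T$. The same then holds for a slightly smaller block, so $m<0$ on the closure of $M\setminus T$. As the sequence is arbitrary, this proves the proposition.

\smallskip
\noindent{\it Step 1: a block $T'$ which contains the critical points in $\Sigma$ contains $\Sigma$.}
Let $x\notin T'$. Using a thin flow collar of $\partial T'$, choose a smooth function $\psi\colon M\to[0,1]$ such that
\[
\psi|_{T'}=0\,,\qquad \psi(x)=1\,,\qquad d\psi(\nabla f)\ge0\,,
\]
and such that $\psi$ is constant near each critical point. Fix $\delta>0$ with $\delta(\max f-\min f)<1$. Since $|\nabla\psi|\le C|\nabla f|$, the function $\phi=\epsilon(\psi+\delta f)$ satisfies \eqref{eqn:agmon} for small $\epsilon>0$.

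Apply Lemma \ref{lem:max} on $M$. The critical points in $T'$ contribute at most $\epsilon\delta\max f$, which is less than $\phi(x)$. The other critical points and the source contribute at most $-c+O(\epsilon)$. For small $\epsilon$ it follows that $m(x)<0$.

\smallskip
It remains to exclude critical points in $\Sigma\setminus T$. Suppose that there is one, and choose it, say $p$, with $s=f(p)$ maximal. Let $D$ consist of the critical points which lie in $T$ or in $\{f\le s\}$. Step 1 gives $\Sigma\subset X(D)$. So for a small closed ball $B$ about $p$,
\begin{equation}\label{eqn:sigma}
\Sigma\cap B\subset\{f<s\}\cup\{p\}\,.
\end{equation}

\smallskip
\noindent{\it Step 2: decay near $p$.}
By \eqref{eqn:sigma} there is $0<\eta\le2\kappa$ with $m\le-\eta$ on $\partial B\cap\{f\ge s\}$. Apply Lemma \ref{lem:max} on $B$ with $\phi=\min\{2(f-s)^+,\eta\}$. It gives $m+\phi\le0$. Hence, on a smaller ball $K$ about $p$,
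\begin{equation}\label{eqn:sharp}
\rate\int_K|y_0|^2e^{2\beta f}\le2s\,.
\end{equation}
Since $p$ is not a well, we may also assume that \eqref{eqn:nonwell} is zero for this $K$.

\smallskip
\noindent{\it Step 3: a test chain.}
Let $\theta\ge0$ be a cutoff function supported in $\inte K$ and equal to $1$ near $p$. By \eqref{eqn:sigma}, the compact set $\Sigma\cap\supp d\theta$ lies in the interior of a domain $L\subset\inte K\cap\{f<s\}$. So $\partial(\theta y_0)=\pm d\theta\wedge y_0$ is exponentially small on $K\setminus L$. By Lemma \ref{lem:range}(a), we can write $\theta y_0=z+r$, where $z$ is a relative cycle of $(K,L)$, and $r$ is supported in $K$ with $\rate\|r\|<0$.

The space $H_k(K,L)$ has finite dimension and \eqref{eqn:nonwell} is zero. So for a small $\delta>0$, this space maps to zero in
\[
H_k(\{f\le s+\kappa-\delta\},\{f\le s-\delta\})\,,
\]
where we may take both levels to be regular. By Lemma \ref{lem:range}(b), $z=\partial e+l$. Here $e$ is supported in $\{f\le s+\kappa-\delta\}$, $l$ is supported in $\{f\le s-\delta\}$, and both have norm $e^{o(\beta)}$. Now \eqref{eqn:orth} gives
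\[
(y_0,\theta y_0)=(y_0,r)+(y_0,l)-\mu(y_1,e)\,.
\]
The left side has rate at least $s$, because $m(p)=0$. The first term on the right has rate less than $s$, by \eqref{eqn:sharp} and the Cauchy--Schwarz inequality. The other two terms have rate at most $s-\delta$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:trap}
Let $T$ be a $\kappa$-trap for every $t\in I$. The following hold on $I$.
\begin{enumerate}
\item[(a)] There are linear maps $\sigma\colon\cZ\to\cZ(T)$ with $\sigma=\sigma\Pi$ and $\|\sigma-\Pi\|\le e^{-c\beta}$.
\item[(b)] For $z\in\cZ(T)$, with classes taken in $H_k(T;\R)$,
\[
\|\Pi z\|\le e^{o(\beta)}\,|[z]|+e^{-c\beta}\|z\|\,,\qquad |[\sigma z]-[z]|\le e^{-c\beta}\|z\|\,.
\]
\item[(c)] Let $\xi$ be a smooth closed $(k+1)$-form which vanishes near $T$. For $z\in\cZ(T)$,
\[
|\la Sz,\xi\ra|+|\la\dot Sz,\xi\ra|\le e^{-c\beta}\|z\|\,.
\]
\end{enumerate}
\end{prop}

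\begin{proof}
(a) We have $\Pi=R(R^{-1}\Pi)$. By Proposition \ref{prop:local}, $\Pi$ is therefore exponentially small outside a block slightly smaller than $T$. Let $\theta$ be a cutoff function supported in $T$ and equal to $1$ on that block. Define $\sigma b$ to be the cycle which Lemma \ref{lem:range}(a) assigns to $\theta\,\Pi b$, with $K=T$ and $L=\emptyset$.

(b) Let $\Pi^\vee$ be the slow projection of the dual problem. It acts on closed $(k+1)$-forms. The transpose of $\partial^*\partial$ is $dd^\dagger$, so for $\xi$ closed,
\begin{equation}\label{eqn:transpose}
\la\Pi\partial e,\eta\ra=\la e,\Pi^\vee d\eta\ra\,,\qquad
\la S\partial e,\xi\ra=\la e,\xi-\Pi^\vee\xi\ra\,.
\end{equation}
The closure of $M\setminus T$ is a trap for the dual problem, so $\|1_T\Pi^\vee\|\le e^{-c\beta}$. The operator $\Pi^\vee d=\Pi^\vee(\Pi^\vee d)$ has norm $e^{o(\beta)}$, being the transpose of $\Pi\partial$. It follows that $\|\Pi\partial\,1_T\|\le e^{-c\beta}$.

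Fix a linear section $\iota\colon H_k(T;\R)\to\cZ(T)$. By Lemma \ref{lem:range}(b), $z-\iota[z]=\partial e$, where $e$ is supported in $T$ and $\|e\|\le C\|z\|$. Hence
\begin{equation}\label{eqn:section}
\Pi z=\Pi\iota[z]+O(e^{-c\beta})\|z\|\,.
\end{equation}
This is the first estimate.

Define $j\colon\ran\Pi\to H_k(T;\R)$ by $j(b)=[\sigma b]$. Applying \eqref{eqn:section} to $z=\sigma b$ shows that $(\Pi\iota)j=1+O(e^{-c\beta})$ on $\ran\Pi$. By (T2), the source and target of $j$ have the same dimension. So $j$ is invertible, and both $j$ and $j^{-1}$ have norm $e^{o(\beta)}$. Conjugating gives $j(\Pi\iota)=1+O(e^{-c\beta})$. Since $[\sigma z]=j(\Pi z)$, the second estimate follows from \eqref{eqn:section}.

(c) By (a), (b) and Lemma \ref{lem:range}(b),
\[
z-\Pi z=\partial e+O(e^{-c\beta})\|z\|\,,
\]
where $e$ is supported in $T$ and $\|e\|\le e^{o(\beta)}\|z\|$. We have $Sz=S(z-\Pi z)$ and $\la e,\xi\ra=0$. So \eqref{eqn:transpose} gives
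\[
\la Sz,\xi\ra=-\la e,\Pi^\vee\xi\ra+O(e^{-c\beta})\|z\|=O(e^{-c\beta})\|z\|\,.
\]
Thus the functional $\la S\,\cdot\,,\xi\ra$ on the fixed space $\cZ(T)$ is exponentially small throughout $I$. Its second time derivative has norm $e^{o(\beta)}$. By Landau's interpolation inequality, its first derivative is exponentially small too.
\end{proof}

\begin{cor}\label{cor:nested}
If $Y\subset T$ are $\kappa$-traps at a time which is not a $\kappa$-threshold, then $H_k(Y)\to H_k(T)$ is an isomorphism.
\end{cor}

\begin{proof}
By Lemma \ref{lem:open}, both are traps on an interval. Let $z\in\cZ(Y)$ be null-homologous in $T$. By (b) for $T$, the cycle $\Pi z$ tends to $0$ as $\beta\to\infty$. By (a) and (b) for $Y$, the class of $z$ in $H_k(Y;\R)$ is then zero. So the map is injective, and the dimensions agree.
\end{proof}

\section{Current generation}\label{sec:current}

Fix a good protocol and an admissible scale $\kappa$.

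\subsection{Itineraries}

\begin{defn}
An {\it itinerary} consists of regular times $0=t_0<\dots<t_r=1$ which are not thresholds, a $\kappa$-co-tree $Y_i$ at each time $t_i$, with $Y_r=Y_0$, and domains $T_i$ which contain $Y_i\cup Y_{i+1}$ in their interiors. Each step $I_i=[t_i,t_{i+1}]$ must be of one of two types.
\begin{enumerate}
\item[(i)] {\it Ordinary.} The step contains no threshold, and $T_i$ is a $\kappa$-trap throughout.
\item[(ii)] {\it Critical.} There are $\kappa_-<\kappa<\kappa_+$ such that, throughout the step, exactly one bar has its length in $[\kappa_-,\kappa_+]$. This length stays in the open interval and crosses $\kappa$ once. There are domains $Y^+\subset\inte Y^-$ and $Y^-\subset\inte T_i$ such that, throughout the step, $Y^+$ and $T_i$ are $\kappa_+$-traps and $Y^-$ is a $\kappa_-$-trap. At either end of the step, the co-tree lies in $Y^+$ if the bar is shorter than $\kappa$, and in $Y^-$ if it is longer.
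\end{enumerate}
\end{defn}

Itineraries exist, after a shift of the time origin. At a threshold the parameter is regular. There we take $\kappa_\pm$ close to $\kappa$, a $\kappa_+$-tree $T_i$, a $\kappa_-$-co-tree $Y^-$ inside it, and a $\kappa_+$-co-tree $Y^+$ inside that. By Lemma \ref{lem:open} these serve on a short interval. The rest of the circle is covered by finitely many ordinary steps, by Lemmas \ref{lem:traps} and \ref{lem:open}. Finally we choose each $Y_i$ thin enough to lie in the required domains of both adjacent steps.

Put $T_i'=Y^-$ for a critical step in which the bar becomes longer than $\kappa$, and $T_i'=T_i$ for all other steps. In every case $T_i'$ contains $Y_i\cup Y_{i+1}$, and it is a $\kappa$-trap at time $t_{i+1}$. By Corollary \ref{cor:nested} we may define
\[
\Phi_i\colon H_k(Y_i)\longrightarrow H_k(T_i')\overset{\cong}{\longleftarrow}H_k(Y_{i+1})\,.
\]
Set $Y=Y_0$ and $\Phi=\Phi_{r-1}\cdots\Phi_0$. These maps commute with the surjections onto $H_k(M)$.

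Suppose that $1$ is not an eigenvalue of $\Phi|_{\mathcal N}$. Then $x\in H_k(M)$ has a unique lift $\bar w_0\in H_k(Y)$ which is fixed by $\Phi$. Put $\bar w_{i+1}=\Phi_i\bar w_i$. Represent $\bar w_i$ by a smooth rational singular cycle $z_i$ in $Y_i$, with $z_r=z_0$. Choose smooth rational singular chains $u_i$ in $T_i'$ with $\partial u_i=z_{i+1}-z_i$. Define
\begin{equation}\label{eqn:Qtop}
Q_\kappa=[u_0+\dots+u_{r-1}]\in H_{k+1}(M;\Q)\,.
\end{equation}
It will follow from Theorem \ref{bigthm:meta} that this class does not depend on the choices.

\subsection{The motion during one step}
Let $|\beta^{-1}\log\tau-\kappa|\le\varepsilon$. We take $\varepsilon$ to be less than each difference $|\kappa_\pm-\kappa|$. We also take it less than $\vartheta/2$ for each of the finitely many applications of Lemma \ref{lem:calculus} below.

Let $\rho$ be a solution on $[-1,1]$, and put
\[
\|\rho\|_*=\|\rho(-1)\|+\sup_{[0,1]}\|\rho(t)\|\,.
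\]
Call a quantity {\it negligible} if it is $O(e^{-c\beta})\|\rho\|_*$. Say that $\rho(t)$ is {\it concentrated} in a domain $T$ if it differs negligibly from an element of $\cZ(T)$. It then has a class in $H_k(T;\R)$, which is well defined up to a negligible error.

Theorem \ref{thm:adiabatic} and Proposition \ref{prop:trap}(a), applied near $t_i$, show that $\rho(t_i)$ is concentrated in $Y_i$. Let $w_i\in H_k(Y_i;\R)$ be its class.

\begin{lem}\label{lem:flux}
Let $I\subset[0,1]$ contain no $\kappa'$-threshold, and let $T$ be a $\kappa'$-trap on $I$. Suppose that $\tau\le e^{(\kappa'+\vartheta/2)\beta}$ or that $N_{\kappa'}=0$. Suppose also that $\rho$ is concentrated in $T$ throughout $I$. Then, for every closed $(k+1)$-form $\xi$ which vanishes near $T$,
\[
\int_s^{s'}\la J,\xi\ra\,dt\quad\text{is negligible for all } s,s'\in I\,.
\]
Moreover, the class of $\rho$ in $H_k(T;\R)$ is constant on $I$ up to a negligible error.
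\end{lem}

\begin{proof}
Form $\Pi$ and $S$ at the scale $\kappa'$. Since $SH=\partial^*(1-\Pi)$, we have
\begin{equation}\label{eqn:J}
J=-\tau\partial^*\Pi\rho+S\dot\rho\,.
\end{equation}
The first term is negligible by Lemma \ref{lem:calculus}, and it is zero if $N_{\kappa'}=0$. For the second,
\[
\int_s^{s'}\la S\dot\rho,\xi\ra\,dt=\la S\rho,\xi\ra\Big|_s^{s'}-\int_s^{s'}\la\dot S\rho,\xi\ra\,dt\,.
\]
This is negligible by Proposition \ref{prop:trap}(c) and the bound $S\lesssim1$. For the last assertion take $\xi=d\eta$, where $\eta$ is a $k$-form which is closed near $T$. Then $\la J,\xi\ra=\frac{d}{dt}\la\rho,\eta\ra$.
\end{proof}

\begin{prop}\label{prop:step}
For each step of the itinerary,
\begin{enumerate}
\item[(a)] $\int_{I_i}\la J,\xi\ra\,dt$ is negligible for every closed $\xi$ which vanishes near $T_i$;
\item[(b)] $w_{i+1}-\Phi_iw_i$ is negligible;
\item[(c)] $\sup_{I_i}\|\rho\|\le e^{o(\beta)}|w_i|+O(e^{-c\beta})\|\rho\|_*$.
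\end{enumerate}
\end{prop}

\begin{proof}
Consider an ordinary step. By Theorem \ref{thm:adiabatic} and Proposition \ref{prop:trap}(a), $\rho$ differs negligibly from $\Pi\rho$ and is concentrated in $T_i$. Lemma \ref{lem:flux} gives (a) and (b). Proposition \ref{prop:trap}(b) bounds $\|\rho\|$ in terms of its class in $T_i$, which gives (c).

Now consider a critical step. Let $\Pi^\pm$ and $S^\pm$ be the operators formed at the scales $\kappa_\pm$. By Theorem \ref{thm:adiabatic} at the scale $\kappa_-$, the solution differs negligibly from $\Pi^-\rho$. So it is concentrated in $Y^-\subset T_i$. Lemma \ref{lem:flux} at the scale $\kappa_+$ gives (a). It also shows that the class of $\rho$ in $H_k(T_i;\R)$ is constant up to a negligible error.

One more coordinate has to be controlled. By Corollary \ref{cor:nested}, the map $H_k(Y^+)\to H_k(T_i)$ is an isomorphism. So $H_k(Y^+)$ injects into $H_k(Y^-)$, with codimension one by (T2). Choose a $k$-form $\eta$ which is closed near $Y^-$, vanishes near $Y^+$, and is non-zero in $H^k(Y^-;\R)$. Then
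\begin{equation}\label{eqn:inj}
H_k(Y^-;\R)\to H_k(T_i;\R)\oplus\R\,,\qquad w\mapsto(w,\la w,\eta\ra)
\end{equation}
is injective. Put
\[
v=\la\rho,\eta\ra\,,\qquad \tilde v=v-\la S^-\rho,d\eta\ra\,.
\]
By Proposition \ref{prop:trap}(c) for $Y^-$, both $\tilde v-v$ and $\la\dot S^-\rho,d\eta\ra$ are negligible. Equation \eqref{eqn:J} at the scale $\kappa_-$ gives
\[
\dot{\tilde v}=-\tau\la H\Pi^-\rho,\eta\ra-\la\dot S^-\rho,d\eta\ra\,.
\]
The projection $\Pi^--\Pi^+$ has rank one. So
\[
H\Pi^-=H\Pi^++\lambda(\Pi^--\Pi^+)
\]
for an eigenvalue $\lambda(t)>0$. The term $\tau H\Pi^+\rho$ is negligible by Lemma \ref{lem:calculus}. Also $\la\Pi^+\rho,\eta\ra$ is negligible, by Proposition \ref{prop:trap}(a) for $Y^+$. Hence $\la(\Pi^--\Pi^+)\rho,\eta\ra$ differs negligibly from $\tilde v$, and
\[
\dot{\tilde v}=-\tau\lambda\,(\tilde v+r_1)+r_2
\]
with $r_1$ and $r_2$ negligible. Since $\tau\lambda>0$, variation of constants gives
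\begin{equation}\label{eqn:v}
|v(t)|\le|v(t_i)|+O(e^{-c\beta})\|\rho\|_*\,,\qquad t\in I_i\,.
\end{equation}
By \eqref{eqn:inj} and \eqref{eqn:v}, the class of $\rho$ in $Y^-$ is bounded by $C|w_i|$ plus a negligible term. Proposition \ref{prop:trap}(b) for $Y^-$ now gives (c).

If the bar becomes shorter than $\kappa$, then $T_i'=T_i$, and (b) holds because the class in $T_i$ is conserved. If it becomes longer, then $Y_i\subset Y^+$, so $v(t_i)$ is negligible. By \eqref{eqn:v}, so is $v(t_{i+1})$. By \eqref{eqn:inj}, the classes of $\rho(t_i)$ and $\rho(t_{i+1})$ in $Y^-=T_i'$ then differ negligibly. This is (b).
\end{proof}

\subsection{Quantization}

\begin{proof}[Proof of Theorem \ref{bigthm:meta}]
Combine Proposition \ref{prop:step} over the steps. We find that $w_r-\Phi w_0$ is negligible. After absorbing the negligible terms in (c), we also obtain
\begin{equation}\label{eqn:apriori}
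\|\rho\|_*\le e^{o(\beta)}|w_0|+2\|\rho(-1)\|\,,\qquad
\sup_{[0,1]}\|\rho\|\le e^{o(\beta)}|w_0|+e^{-c\beta}\|\rho(-1)\|\,.
\end{equation}
We may take $w_0=[\sigma\rho(0)]$, so that $|w_0|\le e^{o(\beta)}\|\rho(0)\|$. This proves (1).

For (2), let $\rho$ be a periodic solution in a real class $x$. Then $(1-\Phi)w_0$ is negligible, and the image of $w_0$ in $H_k(M;\R)$ differs negligibly from $x$. By hypothesis, a class $w$ is determined by $(1-\Phi)w$ and by its image in $H_k(M;\R)$. Hence $w_0-\bar w_0$ is negligible, and so is each $w_i-\bar w_i$. Since $\rho(-1)=\rho(0)$, the second estimate in \eqref{eqn:apriori} gives
\[
\|\rho\|_*\le e^{o(\beta)}|x|\,.
\]
In particular, the only periodic solution in the zero class is $0$. Let $U$ be the evolution operator over one period. It is compact, so $1-U$ is invertible on the space of boundaries. If $z$ is a cycle in the class $x$, there is thus a unique boundary $b$ with $U(z+b)=z+b$. This proves existence and uniqueness.

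To compute the current, let $\alpha$ be a closed $(k+1)$-form. Since $H_{k+1}(T_i)=0$, there are $k$-forms $\eta_i$ on $M$ such that $\alpha-d\eta_i$ vanishes near $T_i$. By Proposition \ref{prop:step}(a), the following equalities hold up to negligible terms, with indices taken modulo $r$:
\[
\la Q,\alpha\ra=\sum_i\la\rho(t_{i+1})-\rho(t_i),\eta_i\ra
=\sum_i\la\rho(t_i),\eta_{i-1}-\eta_i\ra
=\sum_i\la\bar w_i,\eta_{i-1}-\eta_i\ra\,.
\]
The last equality uses that $\eta_{i-1}-\eta_i$ is closed near $Y_i$. On the other hand, Stokes' theorem gives exactly
\[
\la Q_\kappa,\alpha\ra=\sum_i\la z_{i+1}-z_i,\eta_i\ra=\sum_i\la\bar w_i,\eta_{i-1}-\eta_i\ra\,.
\]
Letting $\alpha$ run through a basis of $H^{k+1}(M;\R)$ proves (2).

For (3), note that $N_\kappa$ is constant between thresholds and that it vanishes somewhere. So it vanishes at some $t_i$. There $H_k(Y_i)\to H_k(M)$ is injective, whence $\Phi|_{\mathcal N}=0$. Let $\rho$ be a solution in the zero class. Then $w_0$ is negligibly close to $\mathcal N\otimes\R$, so $w_r$ is negligible. By Theorem \ref{thm:adiabatic} and Proposition \ref{prop:trap}(b), so is $\rho(1)$. Applying this in each period gives
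\[
\|\rho(j+1)\|\le e^{-c\beta}\big(\|\rho(j)\|+\|\rho(j-1)\|\big)\,.
\]
Hence $\rho$ tends to $0$ geometrically.
\end{proof}

\begin{lem}\label{lem:denom}
Let $\kappa>\ell_{\min}$, and label the itinerary so that $N_\kappa=0$ at $t_0$. If $x$ is integral, then $Q_\kappa$ comes from $H_{k+1}(M;\Z[\frac1\Delta])$, where
\[
\Delta=|H_k(M,Y_0;\Z)|\ \prod_i|H_k(T_i',Y_{i+1};\Z)|\,.
\]
If $k=0$, then $\Delta=1$.
\end{lem}

\begin{proof}
The groups are finite. For the first this is (T2). For the others, $H_k(Y_{i+1})\to H_k(T_i')$ is onto, and $H_{k-1}(Y_{i+1})$ injects into $H_{k-1}(M)$. So we can choose $z_0$, and then each $u_i$ and $z_{i+1}$ in turn, with coefficients in $\Z[\frac1\Delta]$. The final cycle is rationally homologous to $z_0$ in $Y_0$, since the two are homologous in $M$. The group $H_k(Y_0;\Z)$ is free, because $Y_0$ has no critical points of index above $k$. So the two cycles are homologous in $Y_0$ over $\Z[\frac1\Delta]$, and the sum closes up over this ring. Relative homology groups of degree $0$ are free, which gives the last assertion.
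\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm:quant}]
Let $\kappa>\ell_{\max}$. All steps are ordinary and $N_\kappa=0$ throughout. So Theorem \ref{thm:adiabatic} and Lemma \ref{lem:flux} need no upper bound on $\tau$. The proof of Theorem \ref{bigthm:meta} therefore applies uniformly for all $\tau\ge e^{\kappa\beta}$. These ranges of $\tau$ overlap for different $\kappa$, so $Q_\infty:=Q_\kappa$ does not depend on $\kappa$. Integrality for $k=0$ is Lemma \ref{lem:denom}.

It remains to see that the adiabatic limit exists for fixed $\beta$. The cycle $\rho^B=\Pi\rho$ is the harmonic representative of $x$, and it does not depend on $\tau$. The energy estimate for $\rho-\rho^B$ shows that this difference is $O(1/\tau)$. By \eqref{eqn:J},
\[
Q=-\int_0^1\dot S\rho\,dt\ \longrightarrow\ \int_0^1S\dot\rho^B\,dt\qquad\text{as }\tau\to\infty\,.\qedhere
\]
\end{proof}

\begin{rem}
Suppose that the gradient flow is a fixed Morse--Smale flow and that only the critical values move. For $\kappa>\ell_{\max}$, our trees and co-trees are neighborhoods of the minimal spanning trees and co-trees of the Morse complex. Then \eqref{eqn:Qtop} is the sum which appears in the proof of the Quantization Theorem of \cite{CCK}. In this situation the discrete model predicts the limit correctly.
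\end{rem}

\section{The example}\label{sec:example}

We prove Theorem \ref{bigthm:ex}. Give $M=(S^1\times S^2)\,\#\,L(m,1)$ its standard Heegaard splitting of genus two. Choose a corresponding Morse function $f$ with one minimum, one maximum, points $q_1,q_2$ of index $1$ and points $e_1,e_2$ of index $2$. Arrange that
\[
f(q_1)<f(q_2)<s<f(e_1)<f(e_2)\,,
\]
where $q_2,e_1$ belong to $S^1\times S^2$ and $q_1,e_2$ belong to the lens space. Let $A=\{f\le s\}$. Denote each descending cell by the name of its critical point. Then $q_1,q_2$ is a basis of $H_1(A;\Z)$, and $e_1,e_2$ is a basis of $H_2(M,A;\Z)$, with
\[
\partial e_1=0\,,\qquad\partial e_2=m\,q_1\,.
\]
The group $H_2(M;\Z)$ injects into $H_2(M,A;\Z)$, and its generator $[S^2]$ maps to $\pm e_1$. We take $x=[q_2]$. The only bar is $[f(q_1),f(e_2))$. When $\kappa$ exceeds its length, the only well is $q_2$ and the only barrier is $e_1$.

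Deform the gradient-like vector field in two parameters $(a,b)\in[0,1]^2$.
\begin{itemize}
\item As $a$ increases, alter the field in a thin slab between $f(q_1)$ and $f(q_2)$, so that one foot of $q_2$ crosses the belt circle of $q_1$ once. The descending cycle of $q_2$ changes from $q_2$ to $q_2+q_1$ in $H_1(A)$.
\item As $b$ increases, alter the field in a thin slab between $f(e_1)$ and $f(e_2)$, so that the attaching circle of $e_2$ crosses one point of the belt sphere of $e_1$ once. The descending disk of $e_2$ changes from $e_2$ to $e_2+e_1$ in $H_2(M,A)$.
\end{itemize}
Each of these fields is the gradient of $f$ for a metric $g_{a,b}$, which we may choose to depend smoothly on $(a,b)$. Let $\gamma$ traverse the boundary of the square,
\[
(0,0)\to(1,0)\to(1,1)\to(0,1)\to(0,0)\,,
\]
pausing at the corners so as to be smooth. Condition (G2) holds because $f$ is ordered by index. There is one handle slide on each side of the square, and all other times are regular. So the protocol is good.

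For $a=0,1$, choose a co-tree $Y^a\subset\inte A$. It carries the class $q_2+aq_1$. It is a trap for every $b$, since $b$ does not affect the field on $A$. For $b=0,1$, choose a tree $T^b$ whose interior contains $A$. It is a trap for every $a$, and $H_2(T^b,A)$ is spanned by $e_2+be_1$. The four sides of the square are therefore the ordinary steps of an itinerary, with traps $T^0,Y^1,T^1,Y^0$.

On the first side the cycle changes by $q_1$ inside $T^0$, so $u_0=e_2/m$ in $H_2(M,A)$. On the third side it changes by $-q_1$ inside $T^1$, so $u_2=-(e_2+e_1)/m$. The chains $u_1$ and $u_3$ lie in $A$. By \eqref{eqn:Qtop},
\[
Q_\infty=\tfrac1m\,e_2-\tfrac1m\,(e_2+e_1)=-\tfrac1m\,e_1=\pm\tfrac1m\,[S^2]\,.\qquad\qed
\]

\end{document}
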